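\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\s}{\smallskip}
\newcommand{\E}{{\rm E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\large\bf Exact bounds on the impact of theoretical uncertainties on the}

\vspace*{1mm}

{\large\bf luminosity needed for Higgs exclusion limits}

\vspace*{5mm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this note, we determine how much more luminosity a search needs to recover
its sensitivity when the predicted signal is multiplied by $f$ and the
background by $\beta\ge f$. For the Tevatron Higgs search, Baglio, Djouadi and
Godbole estimated this factor from an emulation of one analysis and from a
single--bin formula. Measuring the sensitivity by the mean expected confidence
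level, we prove that it lies between $1/f$ and $\beta/f^2$ for every binned
Poisson analysis with known rates, however few the events. Both limits are
optimal. We also give a closed formula for arbitrary changes of the shapes, with
a proved error of at most 2\% for a $2\sigma$ sensitivity if no bin has more
signal than background. Flat systematic uncertainties are included exactly; those
on the background increase the factor and can make it infinite.
\end{abstract}

\subsection*{1. Introduction}

In Refs.~\cite{PLB,BDG}, Baglio, Djouadi, Godbole and, in the first paper,
Ferrag argued that the $gg\to H$ cross section at the Tevatron could be 30\% to
40\% below the value used by CDF and D0. The main result of their statistical
analysis was that CDF would then need about twice its 5.9 fb$^{-1}$ of data to
recover its sensitivity. This was obtained by emulating the CDF analysis at
$M_H=160$ GeV. It was checked against the formula
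\begin{equation}
R\equiv \cL'/\cL=(1+f)/(2f^2), \label{BDG}
\end{equation}
which follows from $S/\sqrt{S+B}$ with $S=B$ when the signal is multiplied by
$f$. The shapes of the distributions were assumed not to change, and the
systematic uncertainties were argued not to affect $R$.\s

Since then, the Higgs boson has been found \cite{discovery} and its production
rate has been computed to N$^3$LO; see Ref.~\cite{R5} for the present
uncertainties, to which we add nothing. The conversion of a shift in a predicted
rate into a luminosity, however, is needed in every search. It is now done with
pseudo--experiments or with the asymptotic ``Asimov'' formulae
\cite{CCGV,KM,Guide}. These have been refined for counting experiments by
evaluating exact probabilities on the mean data \cite{BMW,BMW2} and by higher
order asymptotics \cite{CC}. Pseudo--experiments require the full model, while
the analytical formulae replace the ensemble of outcomes by one data set and come
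with no error bound. Limits are commonly expected to improve at a rate between
$1/\sqrt\cL$ and $1/\cL$, but we know of no proof at finite event numbers. For
the exact median limit the statement is in fact false, as we shall see.\s

In this note, we prove it for the mean expected confidence level, one of the
figures of merit of the LEP method \cite{Junk,Read}. This gives optimal bounds on
$R$ which require no knowledge of the analysis (section 2). We then obtain $R$
with a guaranteed accuracy for arbitrary changes of shape (section 3) and include
systematic uncertainties (section 4). The Tevatron case and the median are
discussed in section 5. To our knowledge, the inequalities (\ref{sqrt}),
(\ref{J}) and (\ref{Hell}), on which the rest is based, are new.

\subsection*{2. The luminosity needed to recover the sensitivity}

{\bf A. The measure of the sensitivity}\s

Consider finitely many independent Poisson bins with expected signals $s_i\ge0$,
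not all zero, and backgrounds $b_i>0$. They may belong to any number of channels
and multivariate outputs. Up to a constant, the log--likelihood ratio for the
counts $n_i$ is
\begin{equation}
X(n)=\sum_i w_in_i, \qquad w_i=\ln(1+s_i/b_i),
\end{equation}
so that bins with no signal drop out. Let $P_0$ and $P_1$ be the distributions of
the counts without and with the signal. We count ties in $X$ with weight
$\frac12$, and $\theta$ denotes the step function with $\theta(0)=\frac12$.
Averaging over background--only outcomes, one has
$\langle CL_b\rangle=\frac12$. Our measure of the sensitivity is
\begin{align}
C(s,b)=\frac{\langle CL_{s+b}\rangle}{\langle CL_b\rangle}
&=2\sum_{n,m}P_1(n)P_0(m)\,\theta\big(X(m)-X(n)\big) \nonumber\\
&=\sum_{n,m}\min\big\{P_1(n)P_0(m),\,P_0(n)P_1(m)\big\}, \label{C}
\end{align}
where the last form follows by symmetrising in $n$ and $m$. Without background,
$C=e^{-\sum s_i}$ is the usual $CL_s$. We convert $C$ into a significance $Z$
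through
\begin{equation}
C=\erfc(Z/2).
\end{equation}
For two Gaussians of equal width, $Z$ is their separation in standard deviations
and thus the usual median significance\footnote{Ref.~\cite{BMW} advises against
the significance $Z^{p\,\rm mean}$ derived from the mean $p$--value, because it is
much lower than the other measures. Our $Z$ equals $\sqrt2\,Z^{p\,\rm mean}$, which
removes this offset in the Gaussian limit. The ratio $R$ does not depend on the
calibration. As noted in Ref.~\cite{BMW}, the mean $p$--values for exclusion and
discovery coincide, so our results apply to both.}. If the predictions change to
$s_i',b_i'$, the needed luminosity factor $R$ is defined by $C(Rs',Rb')=C(s,b)$.
Two known properties of $C$ will be used.\s

$i)$ {\it Less signal or more background cannot lower $C$.} Suppose that
$s_i'\le s_i$ and $b_i'\ge b_i$. Keep each event of bin $i$ with probability
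$s_i'/s_i$ and add Poisson events with mean $b_i'-b_is_i'/s_i\ge0$. Under both
hypotheses, this turns the first experiment into the second. Such a random
processing cannot lower the last sum in (\ref{C}), since the minimum of two sums
is at least the sum of the minima. This is Blackwell's comparison argument
\cite{Blackwell}.\s

$ii)$ {\it $C$ has a positive integral representation.} Define
$\nu_i=\sqrt{b_i(b_i+s_i)}$, so that $b_i=\nu_ie^{-w_i/2}$ and
$b_i+s_i=\nu_ie^{w_i/2}$, and
\begin{equation}
\cH=\sum_i\cH_i,\qquad
\cH_i=\big(\sqrt{b_i+s_i}-\sqrt{b_i}\,\big)^2=4\nu_i\sinh^2(w_i/4).
\end{equation}
Let $D=X(n)-X(m)$, with $n$ drawn from $P_1$ and $m$ independently from $P_0$.
Let $Y=\sum_iw_i(N_i-N_i')$, where the $N_i,N_i'$ are independent Poisson
variables with means $\nu_i$. The variable $Y$ is symmetric. Comparing the
Poisson probabilities term by term gives, for any bounded $g$,
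\begin{equation}
\E\,g(D)=e^{-\cH}\,\E\big[e^{Y/2}g(Y)\big]. \label{tilt}
\end{equation}
Hence $C=2\,\E\,\theta(-D)=e^{-\cH}\,\E\,e^{-|Y|/2}$. Inserting the Fourier
representation of $e^{-|y|/2}$ and writing $\E\cos tY=e^{-\psi(t)}$, one finds
\begin{equation}
C=\frac1\pi\int_0^\infty\frac{e^{-\cH-\psi(t)}}{t^2+\frac14}\,dt,\qquad
\psi(t)=4\sum_i\nu_i\sin^2\frac{w_it}2. \label{Fourier}
\end{equation}
In imaging science $1-C/2$ is called the area under the ROC curve, and
(\ref{Fourier}) is the Poisson case of a formula of Barrett, Abbey and Clarkson
\cite{BAC}. Since $\cH$ and $\psi$ are proportional to the luminosity, $C$
decreases continuously and strictly from 1 to 0 as data are added. Thus $R$ exists
and is unique.\bigskip

{\bf B. The general bounds}\s

Our main result is that, for all signals and backgrounds,
\begin{equation}
C(cs,c^2b)\le C(s,b)\qquad\mbox{for every } c\ge1. \label{sqrt}
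\end{equation}
It implies that for $s'=fs$ and $b'=\beta b$ with $0<f\le\beta$,
\begin{equation}
\boxed{\ \frac1f\ \le\ R\ \le\ \frac\beta{f^2}\ } \label{main}
\end{equation}
Indeed, a luminosity factor $\beta/f^2$ gives the rates $(cs,c^2b)$ with
$c=\beta/f$, which are sufficient by (\ref{sqrt}). A factor $1/f$ gives
$(s,\beta b/f)$, which by property $i)$ is no better than $(s,b)$. Three remarks
can be made before the proof.\s

-- By property $i)$, the upper bound holds whenever $s_i'\ge fs_i$ and
$b_i'\le\beta b_i$ in all bins. The lower bound holds when these inequalities are
reversed. An envelope of the scale and PDF variations is therefore enough,
whatever they do to the shapes.

-- Let $\mu(\cL)$ be the signal strength at which $C$ takes a prescribed value.
With $\beta=1$, (\ref{main}) says that $\mu\sqrt\cL$ never increases with $\cL$
and that $\mu\cL$ never decreases.

-- Neither bound can be improved. They are approached by a single bin with
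$s/b\to\infty$ and $s/b\to0$, respectively, as shown in section 3.\bigskip

{\bf C. Reduction to an inequality for symmetric Poisson sums}\s

Let $\chi_i(y)=\theta(y)-\theta(y-w_i)$, which equals 1 for $0<y<w_i$,
$\frac12$ at the end points and 0 elsewhere. We first show that (\ref{sqrt})
follows from
\begin{equation}
J\equiv\sum_i\nu_i\,\E\big[(w_i-2Y)\,\chi_i(Y)\big]\ \ge\ 0. \label{J}
\end{equation}

Put $F(u)=C(e^us,e^{2u}b)$. Let $\tilde F(u)=2\,\E\,\theta(-D)$ be computed with
the same rates, but with the weights $w_i$ frozen at their values for $u=0$.
After symmetrisation, each term of $\tilde F$ is a weighted average of the two
products in (\ref{C}). Therefore $F(u)\le\tilde F(u)$, with equality at $u=0$.\s

For a Poisson variable $n$ of mean $a$, one has
$\partial_a\E\,g(n)=\E[g(n+1)-g(n)]$. At $u=0$, the means of $n_i$ and $m_i$ have
derivatives $2b_i+s_i$ and $2b_i$. Using (\ref{tilt}) and the symmetry of $Y$,
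\begin{equation}
\tilde F'(0)=2\sum_i\E\big[2b_i\chi_i(D)-(2b_i+s_i)\chi_i(-D)\big]
=-2e^{-\cH}\sum_i\nu_i\,\E\big[K_i(Y)\chi_i(Y)\big],
\end{equation}
where $K_i(y)=2\cosh(w_i/2)\,e^{-y/2}-2e^{(y-w_i)/2}$. For $0\le y\le w_i$,
\begin{equation}
K_i(y)=2\sinh\frac{w_i-y}2-e^{-(w_i-y)/2}\big(1-e^{-y}\big)\ \ge\ (w_i-y)-y.
\end{equation}
Thus $\tilde F'(0)\le-2e^{-\cH}J$, and (\ref{J}) implies that the upper right
derivative of $F$ at $u=0$ is not positive. Since $s$ and $b$ are arbitrary, the
same holds at every $u$. As $F$ is continuous by (\ref{Fourier}), it is
non--increasing, which is (\ref{sqrt}).\bigskip

{\bf D. Proof of the inequality}\s

We prove (\ref{J}) for arbitrary positive $\nu_i$ and $w_i$, in four steps.\s

$i)$ Let $M(\tau)$ be the value of $\E|Y|$ when all the $\nu_i$ are multiplied by
$\tau$. The differentiation rule above and the identity
$\E[n\,g(n)]=a\,\E\,g(n+1)$, applied to $|Y|=Y\sgn Y$, give
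\begin{align*}
M'(1)&=\sum_i\nu_i\,\E\big[|Y+w_i|+|Y-w_i|-2|Y|\big]
=4\sum_i\nu_i\,\E\big[(w_i-Y)\chi_i(Y)\big],\\
M(1)&=\sum_i\nu_iw_i\,\E\big[\sgn(Y+w_i)-\sgn(Y-w_i)\big]
=4\sum_i\nu_iw_i\,\E\,\chi_i(Y).
\end{align*}
Hence $4J=2M'(1)-M(1)$, and the claim is that $M(\tau)/\sqrt\tau$ does not
decrease. From $M(\tau)=\frac2\pi\int_0^\infty(1-e^{-\tau\psi})\,dt/t^2$ one
obtains
\begin{equation}
2\pi J=\int_0^\infty\frac{(1+2\psi)e^{-\psi}-1}{t^2}\,dt. \label{Jint}
\end{equation}

$ii)$ Let $h(x)=(1-2x^2)e^{-x^2}$. It is the derivative of $xe^{-x^2}$, so that
$\int_0^\infty h=0$. The integrand of (\ref{Jint}) equals
$\int_0^{\psi(t)/t^2}h(t\sqrt v)\,dv$. The ratio $\psi(t)/t^2$ is at most
$v_0=\sum_i\nu_iw_i^2$ and tends to $v_0$ as $t\to0$. The double integral is thus
absolutely convergent, and exchanging the integrations gives
\begin{equation}
2\pi J=-\int_0^{v_0}\frac{dv}{\sqrt v}\int_{B_v}h(x)\,dx,\qquad
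B_v=\Big\{x>0:\ \sqrt{\psi(x/\sqrt v)}\le x\Big\}.
\end{equation}
It suffices to show that $\int_{B_v}h\le0$ for each $0<v<v_0$.\s

$iii)$ The set $B_v$ is closed under addition. Indeed,
$|\sin(\alpha+\alpha')|\le|\sin\alpha|+|\sin\alpha'|$ and the triangle inequality
give $\sqrt{\psi(t+t')}\le\sqrt{\psi(t)}+\sqrt{\psi(t')}$. The set contains all
large $x$, because $\psi$ is bounded, and no small $x$, because $v<v_0$. By
continuity it has a smallest element $a>0$. Once a point of a progression
$x,x+a,x+2a,\dots$ is in $B_v$, all later ones are too. Splitting the integral
according to $x$ modulo $a$, it is therefore enough to show that
\begin{equation}
S(x)\equiv\sum_{j\ge0}h(x+ja)\le0\qquad\mbox{for all } x\ge a.
\end{equation}

$iv)$ If $x\ge1/\sqrt2$, no term is positive. Otherwise $a\le x<1/\sqrt2$, and we
use the trapezoidal rule with its exact remainder,
\[
\frac a2\big[h(p)+h(p+a)\big]=\int_p^{p+a}h(y)\,dy
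+\int_p^{p+a}\frac{(y-p)(p+a-y)}2\,h''(y)\,dy .
\]
The last kernel lies between 0 and $a^2/8$. Summing over $p=x+ja$ gives
\begin{equation}
S(x)\le-\frac xa\,e^{-x^2}+\frac12h(x)+\frac a8\int_0^\infty\max(h'',0)\,dy .
\end{equation}
The first two terms add up to at most $-(\frac12+x^2)e^{-x^2}$, which is at most
$-\frac12$ for $x^2\le\frac12$. The function $h''=(-8y^4+24y^2-6)e^{-y^2}$ is
positive only between the points $y^2=(3\mp\sqrt6)/2$. There,
$h'=(4y^3-6y)e^{-y^2}$ takes the values $-1.95$ and $0.53$ to two decimals, so the
integral is less than 3. Thus $S(x)<-\frac12+3/(8\sqrt2)<0$. This proves
(\ref{J}), and with it (\ref{sqrt}) and (\ref{main}).

\subsection*{3. The impact of the signal and background shapes}

When something is known about the analysis, $R$ can be located much more
precisely. We show that if $s_i/b_i\le r$ in all bins, then
\begin{equation}
\boxed{\ 4\cH-\Delta\ \le\ Z^2\ \le\ 4\cH\ }\qquad
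\Delta=-\frac83\ln(1-\kappa),\quad
\kappa=\bigg(\frac{\sqrt{1+r}-1}{\sqrt{1+r}+1}\bigg)^2. \label{Hell}
\end{equation}
The error $\Delta$ depends neither on the number of bins nor on the number of
events. It is below 0.08 for $r=1$ and below 0.32 for $r=3$.\s

For one bin, $2\sqrt\cH=2(\sqrt{s+b}-\sqrt b)$ is the significance proposed by
Bityukov and Krasnikov \cite{BK}, and $Z^2\approx4\cH$ is the approximation by
the Bhattacharyya distance used in imaging \cite{BAC}. What (\ref{Hell}) adds is
the sign and the maximal size of the error. At $\cH=1$, the classical
Bhattacharyya bounds $1-\sqrt{1-e^{-2\cH}}\le C\le e^{-\cH}$ give
$0.07<C<0.37$ (see Ref.~\cite{ROC} for other distribution--free bounds). With
$r=1$, (\ref{Hell}) gives $0.157<C<0.162$.\s

The proof uses the function
\begin{equation}
G(\cH,\kappa)=\frac2\pi\int_0^{\pi/2}e^{-\cH/A}\,d\varphi,\qquad
A=\cos^2\varphi+\kappa\sin^2\varphi .
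\end{equation}
It increases with $\kappa$, from $G(\cH,0)=\erfc\sqrt\cH$ (Craig's formula
\cite{SA}) to $G(\cH,1)=e^{-\cH}$.\s

$i)$ Since $\cH_i\ge\nu_iw_i^2/4$, one has $\psi(t)\le4\cH t^2$. Inserting this in
(\ref{Fourier}) and setting $2t=\tan\varphi$ gives $C\ge G(\cH,0)$, that is,
$Z^2\le4\cH$.\s

$ii)$ For a single bin, put $\gamma=w/4$ and $\xi=wt/2$, so that
$\psi=\cH\sin^2\xi/\sinh^2\gamma$. We fold the integral (\ref{Fourier}) onto
$0\le\xi\le\pi/2$ by means of
\[
\sum_{j=-\infty}^{\infty}\frac\gamma{(\xi+j\pi)^2+\gamma^2}
=\frac{\sinh\gamma\cosh\gamma}{\sinh^2\gamma+\sin^2\xi}\equiv W(\xi),
\]
which gives $C=\frac2\pi\int_0^{\pi/2}We^{-\cH-\psi}d\xi$. Under the substitution
$\tan\xi=\tanh\gamma\,\tan\varphi$, one has $W\,d\xi=d\varphi$ and
$\cH+\psi=\cH/A$ with $\kappa=\tanh^2\gamma$. Thus\footnote{Equivalent integrals
for the Marcum $Q$--function are known in communication theory \cite{SA}.}
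\begin{equation}
C=G\big(\cH,\tanh^2(w/4)\big)\qquad\mbox{for one bin.} \label{onebin}
\end{equation}

$iii)$ For several bins, $\psi$ is the average, with weights $\cH_i/\cH$, of the
one--bin functions $\cH\sin^2(w_it/2)/\sinh^2(w_i/4)$. Also
$\tanh^2(w_i/4)\le\kappa$, with $\kappa$ as in (\ref{Hell}). The convexity of the
exponential in (\ref{Fourier}) then gives
\begin{equation}
C\le\sum_i\frac{\cH_i}\cH\,G\big(\cH,\tanh^2(w_i/4)\big)\le G(\cH,\kappa).
\label{worst}
\end{equation}

$iv)$ It remains to trade $\kappa$ for a shift in $\cH$. We differentiate $G$ under
the integral and return to $\xi$, using $d\varphi/A=d\xi/\sqrt\kappa$,
$\sin^2\varphi/A=\sin^2\xi/\kappa$ and $\cH/A=\cH+z(1-\cos2\xi)$, where
$z=\cH(1-\kappa)/(2\kappa)$. This gives
\begin{equation}
\frac{\partial_\kappa G}{-\partial_\cH G}=\frac{g(z)}{1-\kappa},\qquad
g(z)=z\,[1-\rho(z)],\qquad \rho=I_1/I_0 .
\end{equation}
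The ratio of Bessel functions $\rho$ is the mean of $\cos2\xi$ with weight
$e^{z\cos2\xi}$. It vanishes at $z=0$ and increases strictly, its derivative being
a variance. From $(zI_1)'=zI_0$ and $I_0'=I_1$ one has $(z\rho)'=z(1-\rho^2)$, and
so $g'=1-g(1+\rho)$.\s

We claim that $g<\frac23$. Since $g(0)=0$, there would otherwise be a first point
$z_0$ with $g(z_0)=\frac23$. There $g'\ge0$, so that $\rho(z_0)\le\frac12$. Then
$(z\rho)'>\frac34z$ for $0<z<z_0$, whence $\rho(z_0)>\frac38z_0$ and
$g(z_0)<z_0(1-\frac38z_0)\le\frac23$, a contradiction.\s

It follows that $G\big(\cH_0-\frac23\ln(1-\kappa),\kappa\big)$ decreases with
$\kappa$ for any $\cH_0>0$. Choosing $\cH_0=\cH-\Delta/4$ and using (\ref{worst}),
we get $C\le\erfc\sqrt{\cH-\Delta/4}$. If $\cH\le\Delta/4$ there is nothing to
prove, so (\ref{Hell}) is established.\s

We now apply (\ref{Hell}) to the original analysis and to the modified one at the
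luminosity $R\cL$, which have the same $Z$. Let $\cH'$ and $\Delta'$ be computed
from $s_i',b_i'$ at the original luminosity. Both $4\cH-Z^2\in[0,\Delta]$ and
$4R\cH'-Z^2\in[0,\Delta']$ hold, so that for {\it any} change of the predictions
\begin{equation}
\frac{Z^2}{Z^2+\Delta}\,\frac\cH{\cH'}\ \le\ R\ \le\
\frac{Z^2+\Delta'}{Z^2}\,\frac\cH{\cH'}. \label{shape}
\end{equation}
If no bin has more signal than background, before or after the change,
$R=\cH/\cH'$ is correct to 2\% at $Z=2$ and to 0.32\% at $Z=5$.\s

For $s'=fs$ and $b'=\beta b$ with $f\le\beta$, one has
$\cH_i/\cH_i'=Q(s_i/b_i)$, where
\begin{equation}
Q(x)=\frac\beta{f^2}\bigg(\frac{1+\sqrt{1+fx/\beta}}{1+\sqrt{1+x}}\bigg)^2 .
\end{equation}
This function does not increase with $x$, because
$x\,\partial_x\ln(1+\sqrt{1+x})=\frac12(1-1/\sqrt{1+x})$ is increasing. Thus
$\cH/\cH'\ge Q(r)$, and the two numbers $r$ and $Z$ suffice to sharpen
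(\ref{main}) to
\begin{equation}
\frac{Z^2}{Z^2+\Delta}\,Q(r)\ \le\ R\ \le\ \frac\beta{f^2}. \label{purity}
\end{equation}

Finally, consider one bin with a prescribed value of $C$. As $s/b\to0$ or
$\infty$, the second argument of $G$ in (\ref{onebin}) tends to the same limit, 0
or 1, for the original and the modified rates. Hence $R$ tends to $Q(0)=\beta/f^2$
or to $Q(\infty)=1/f$. The bounds (\ref{main}) are therefore optimal at every
level of sensitivity.

\subsection*{4. The systematic uncertainties}

{\bf A. Flat uncertainties}\s

Ref.~\cite{BDG} holds that theoretical uncertainties have no statistical meaning.
This point of view can be implemented exactly by a worst--case analysis, as in
robust testing \cite{HS} and, for one bin, in Ref.~\cite{BK}. Suppose that the
signal in bin $i$ is only known to lie in a band with lower edge $s_i$, and the
background in the band $[b_i-d_i,\,b_i]$. The bins may vary independently. We
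require the $p$--value to be valid for all rates in the bands, and judge it by its
largest mean over the allowed backgrounds. Ties are resolved at random, which gives
the same mean as the weight $\frac12$. The best achievable value of $C$ is then
\begin{equation}
C(\hat s,b),\qquad \hat s_i=\max(s_i-d_i,0). \label{band}
\end{equation}

Indeed, the rates $b$ are allowed without signal and the rates $b+\hat s$ are
allowed with signal. By the Neyman--Pearson lemma, no valid $p$--value does better
than that of the likelihood ratio for this pair. Conversely, the latter involves
only the bins with $\hat s_i>0$ and is non--decreasing in their counts. In these
bins, $b_i+\hat s_i$ is the smallest allowed rate with signal and $b_i$ is the
largest one without. This $p$--value is thus valid throughout the bands and has
its largest mean at $b$, which proves (\ref{band}).\s

Now multiply the signal band by $f<1$, and let $\eta_i=d_i/s_i$. In the bins which
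contribute, those with $\eta_i<1$, the quantity $\hat s_i$ is multiplied by
\begin{equation}
\hat f(\eta_i)=\max(f-\eta_i,0)/(1-\eta_i),
\end{equation}
which does not increase with $\eta_i$. If $\eta_-\le\eta_i\le\eta_+<1$ in these
bins, section 2B gives
\begin{equation}
1/\hat f(\eta_-)\ \le\ R\ \le\ 1/\hat f(\eta_+)^2 . \label{syst}
\end{equation}
The lower bound in (\ref{purity}) also holds, with $\beta=1$ and $f$ replaced by
$\hat f(\eta_-)$. An uncertainty on the signal alone thus leaves (\ref{main})
unchanged, in agreement with Ref.~\cite{BDG}. An uncertainty on the background
raises both limits, and for $f\le\eta_-$ no luminosity is sufficient.\bigskip

{\bf B. Correlated Gaussian uncertainties}\s

For Gaussian priors we have a result only in the Gaussian approximation, where it
is elementary and where mean and median give the same $R$. Let $V={\rm diag}(b_i)$
and let $\Sigma$ be the systematic covariance of the background, with fixed
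relative errors. At a luminosity factor $\lambda\ge1$,
\[
Z^2(\lambda,f)=f^2s^T(V/\lambda+\Sigma)^{-1}s
=f^2\sum_jp_j\,\frac{\lambda q_j}{\lambda-(\lambda-1)q_j}.
\]
Here $q_j\in(0,1]$ are the eigenvalues of $(1+V^{-1/2}\Sigma V^{-1/2})^{-1}$ and
$p_j$ are the squared components of $V^{-1/2}s$ along its eigenvectors. Let
$\omega=1-\sum p_jq_j/\sum p_j$ be the fraction of the original $Z^2$ which is lost
to the systematics. Each ratio in the sum is at most $\lambda q_j$ and is convex
in $q_j$. By Jensen's inequality, $Z^2(\lambda,f)/Z^2(1,1)$ lies between
$f^2\lambda/(1-\omega+\lambda\omega)$ and $f^2\lambda$. For $\omega<f^2\le1$ and
any correlations, we obtain
\begin{equation}
1/f^2\ \le\ R\ \le\ (1-\omega)/(f^2-\omega).
\end{equation}
The upper limit is reached by a single bin. For $f=0.7$ and $\omega=0.2$ it is
2.76, to be compared with 2.04 without systematics.

\subsection*{5. Application to the Tevatron Higgs search}

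Table 1 gives the needed luminosity for the signal reductions considered in
Refs.~\cite{PLB,BDG}, without systematic uncertainties. The last column rests on
two assumptions. The first is $Z^2\ge2$. In the Gaussian regime this corresponds
to a median expected limit below 1.38 times the predicted rate, and the values
quoted in Ref.~\cite{PLB} are 1.05 for CDF and 1.35 for the emulation. The second
is $s_i\le b_i$, which we have not checked against the CDF histograms;
(\ref{purity}) gives the interval for any other $r$.

\begin{table}[!h]
\begin{center}
\begin{tabular}{|cc|c|c|c|}\hline
$f$ & $\beta$ & Eq.~(\ref{BDG}) & any analysis, Eq.~(\ref{main}) &
$r=1$, $Z^2\ge2$, Eq.~(\ref{purity})\\ \hline
0.8 & 1   & 8.3  & 7.3 -- 9.3  & 8.3 -- 9.3\\
0.7 & 1   & 10.2 & 8.4 -- 12.1 & 10.5 -- 12.1\\
0.7 & 1.1 & --   & 8.4 -- 13.3 & 11.3 -- 13.3\\
0.6 & 1   & 13.1 & 9.8 -- 16.4 & 13.8 -- 16.4\\ \hline
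\end{tabular}
\end{center}
\vspace*{-4mm}
\caption{The luminosity in fb$^{-1}$ which restores the sensitivity of 5.9
fb$^{-1}$ when the signal is multiplied by $f$ and the background by $\beta$. The
intervals are rounded outwards.}
\end{table}

Several comments are in order.\s

-- Under these two assumptions, a 30\% lower signal with a 10\% higher background
requires $1.92<R<2.25$. This supports the factor of about two of Ref.~\cite{BDG}.
Before rounding, Eq.~(\ref{BDG}) falls just below the allowed interval in all
three cases where it applies.\s

-- If only the $gg\to H$ part of the signal and the $WW$ part of the background
are rescaled, the upper limits remain valid but the lower ones need not.
Eq.~(\ref{shape}) should then be used.\s

-- A flat $\pm10\%$ band on a background with $s_i\le b_i$ gives $\eta_i\ge0.2$,
so that $\hat f\le0.625$ for $f=0.7$. Any analysis which keeps $Z^2\ge2$ with this
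band has $R>2.18$. Without the band, $R<2.05$. Systematic uncertainties therefore
do not cancel in the ratio.\s

-- Refs.~\cite{PLB,BDG} use the median expected limit. In the Asimov
approximation \cite{CCGV,KM} it is governed by $\sum_ib_i\,\phi(s_i/b_i)$, with
$\phi(x)=x-\ln(1+x)$. The ratio
$\phi/(x\phi')=\int_0^1du\,u(1+x)/(1+ux)$ increases from $\frac12$ to 1. Hence
$\phi(x)/[\beta\phi(fx/\beta)]$ decreases from $\beta/f^2$ to $1/f$, and the Asimov
value of $R$ lies between the value of this function at $x=r$ and $\beta/f^2$. For
$r=1$ and the four rows of the table, the lower limits exceed 1.44, 1.81, 1.93 and
2.36. All the intervals of Table 1 thus hold for the Asimov median as well.\s

-- For the exact median, the analogue of (\ref{sqrt}) fails because of the
sawtooth behaviour described in Ref.~\cite{BMW}. Take one bin with $s=3$ and
$b=0.6$, and the standard $CL_s$. The median count is 0 and
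$CL_s=e^{-3}\simeq0.050$. For $f=0.8$ and a luminosity factor $1/f^2$, the rates
become $s=3.75$ and $b=0.9375$. The median count is now 1 and
$CL_s=e^{-3.75}\times5.6875/1.9375\simeq0.069$, which is worse. This is why the
exact results are stated for the mean.

\subsection*{6. Conclusion}

We summarize what has been shown about the luminosity factor $R$ which restores
the mean expected confidence level of a binned Poisson search.

\begin{itemize}
\item[$i)$] For every analysis with known rates and any number of events,
$1/f\le R\le\beta/f^2$. Both limits are optimal, and the upper one needs only an
envelope of the theoretical variations.

\item[$ii)$] For arbitrary changes of the shapes, $R=\cH/\cH'$ within the explicit
error (\ref{shape}). This replaces the estimate (\ref{BDG}) and removes the
assumption that only the normalisation changes.

\item[$iii)$] Flat systematic uncertainties are included exactly by
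(\ref{band}) and (\ref{syst}). Those on the background raise the bounds on $R$ and
can make it infinite.
\end{itemize}

These results concern expected sensitivities, and we have not recomputed the
observed Tevatron limits. We have also not obtained a bound at finite event
numbers for marginalised or profiled nuisance parameters, which is how CDF and D0
treated them \cite{TeV}. That case is covered here only in the Gaussian
approximation.

\end{document}
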